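\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage{mathptmx}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\NE}{\varphi^{\mathsf{NE}}}
\newcommand{\GQ}{\Gamma^{\mathsf{Q}}}
\newcommand{\GC}{\Gamma^{\mathsf{C}}}
\newcommand{\GM}{\Gamma^{\mathsf{M}}}
\newcommand{\GP}{\Gamma^{\mathsf{P}}}

\begin{document}

\title{A choice-based axiomatization of Nash equilibrium\\ without expansion consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{crescenzi} characterizes the Nash equilibrium correspondence by four axioms, on domains that do not include the class of mixed extensions or the class of quasi-concave games. It is shown here that three axioms suffice for every fixed number $n\geq 2$ of players, and on those two classes as well. The axioms are independence of irrelevant strategies, non-emptiness, and a weak form of respect for strict dominance. The domains on which they single out Nash equilibrium are determined exactly. The proofs make an arbitrary equilibrium unique by adding strategies. In particular, every mixed equilibrium of a finite game with at least three players is the only equilibrium of some finite game obtained by adding pure strategies. With three or more players, therefore, no strict non-empty refinement survives the deletion of unused pure strategies. With two players, some do.

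\bigskip
\noindent JEL CLASSIFICATION: C72
\end{abstract}

\newpage
\onehalfspacing

\section{Introduction}
An axiomatization of Nash equilibrium has two tasks: to exclude every profile that is not an equilibrium, and to force every equilibrium into the solution. \citet{crescenzi} carries out both with axioms borrowed from choice theory. The first task is done by independence of irrelevant strategies (IIS), a contraction consistency property, together with invariance to strictly dominated strategies (ISDS). The second is done by merging consistency (MC), an expansion consistency property, together with joint dominance (JD). The resulting theorem holds on every class of games that is closed under reductions with a one-element or two-element strategy set. As Crescenzi points out, this excludes the class of mixed extensions of finite games and the class of games with convex strategy sets and quasi-concave payoffs, which are the settings of the classical existence theorems.

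This paper extends the theorem to those classes and shows that, on all the usual domains, the second task needs neither MC nor JD. It is enough that solutions exist. Three axioms remain. \emph{IIS} says that a solution is still a solution after some unused strategies have been deleted. \emph{Strict joint dominance} (SJD), a weakening of ISDS, says that if every player has a strictly dominant strategy, then no profile other than the dominant one is a solution. \emph{Non-emptiness} (NEM) asks for at least one solution in every game that has an equilibrium; on the convex domains this simply means in every game.

To see how existence can replace expansion consistency, look at the following two games in pure strategies.
\[
\begin{array}{c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{L} & \multicolumn{1}{c}{R}\\ \cline{2-3}
U & 1,1 & 0,0\\ \cline{2-3}
D & 0,0 & 0,0\\ \cline{2-3}
\multicolumn{1}{c}{} & \multicolumn{2}{c}{G}
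\end{array}
\qquad\qquad
\begin{array}{c|c|c|c|}
\multicolumn{1}{c}{} & \multicolumn{1}{c}{L} & \multicolumn{1}{c}{R} & \multicolumn{1}{c}{b}\\ \cline{2-4}
U & 1,1 & 0,0 & -1,2\\ \cline{2-4}
D & 0,0 & 0,0 & 2,-1\\ \cline{2-4}
a & 2,-1 & -1,2 & -1,-1\\ \cline{2-4}
\multicolumn{1}{c}{} & \multicolumn{3}{c}{\hat G}
\end{array}
\]
One would like to discard the weakly dominated equilibrium $(D,R)$ of $G$. But $(D,R)$ is the only pure equilibrium of $\hat G$. A non-empty refinement has to select it there, and IIS then selects it in $G$. The work of the paper is to find such a larger game for every equilibrium, without adding players and without leaving the domain. The results are as follows.
\begin{itemize}
\item Theorem \ref{thm:domain} gives a necessary and sufficient condition on an arbitrary class of games for IIS, SJD and NEM to characterize Nash equilibrium. It also proves Crescenzi's theorem under a weaker closure condition and with SJD in place of ISDS.
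\item Theorem \ref{thm:main}, the main result, shows that for each $n\geq2$ the three axioms characterize Nash equilibrium on the classes of all games, of finite games, of quasi-concave games, of concave games, and of mixed extensions. Crescenzi's four axioms do so too.
\item In Theorem \ref{thm:main} a mixed extension may be reduced to one whose pure strategies are lotteries. Theorems \ref{thm:unique} and \ref{thm:pure} treat the harder case in which only pure strategies may be added or deleted. For $n\geq 3$, every equilibrium of every finite game can still be made unique, so IIS and NEM leave no room for a strict refinement. The bound on $n$ is sharp.
\end{itemize}

\paragraph{Related work.}
The closest paper is \citet{crescenzi}, whose framework I adopt. IIS adapts a condition of \citet{chernoff} and \citet{sen}, and it was applied to games by \citet{salonen} and \citet{pelegtijs}. Salonen proves, for games with continuous and quasi-concave payoffs, that a non-empty solution concept satisfying IIS and one further axiom selects only equilibria. Theorem \ref{thm:main} supplies the reverse inclusion on the class of quasi-concave games. \citet{forgo} obtains both inclusions for finite games with a pure equilibrium, but he uses a converse of IIS.

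The idea of trading a converse axiom for non-emptiness, by way of a larger game whose equilibria all induce the given one, is due to \citet{ppt} and \citet{nprv}. The latter paper covers mixed extensions and concave games. Both rely on the consistency principle of \citet{pelegtijs}, which links games with different sets of players, and both enlarge a game by adding players. Here the set of players never changes, and quasi-concave games are covered as well.

Which equilibria of a finite game can be made unique by adding pure strategies has been studied by \citet{vsvs} and \citet{glp}. If the new strategies must be inferior replies, the answer is: the isolated equilibria of index $+1$. \citet[Section 4 of the arXiv version]{glp} also give examples in which other equilibria become unique after players and unused best replies are added, and they leave open how general this is. Theorem \ref{thm:unique} shows that it is always possible, and that no new player is needed when $n\geq3$. \citet{geffner} add strategies so that a given equilibrium Pareto-dominates all others, though it need not be unique. Their devices, reporting a deviation and betting on an opponent's action, have counterparts in Lemmas \ref{lem:ordinal} and \ref{lem:bets}.

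The axiomatizations of \citet{voorneveld} and \citet{bb24} compare games with different payoffs on the same profiles, which none of the axioms below does. \citet{bb26} combine a contraction condition with a dominance condition to characterize equilibrium supports in generic two-player games. Their analysis does not determine the probabilities of play, and it is confined to two players.

\paragraph{Paper structure.}
Section \ref{sec:prelim} fixes notation and introduces the domains. Section \ref{sec:ax} states the axioms and proves the four theorems. Section \ref{sec:disc} discusses the independence of the axioms, one-player games, the limits of the results, and the relation to the consistency principle.

\section{Preliminary definitions}\label{sec:prelim}
A \textbf{game} $G=\langle I,(S_i)_{i\in I},(\succeq_i)_{i\in I}\rangle$ consists of players $I=\{1,\dots,n\}$, non-empty strategy sets $S_i$, and complete and transitive preferences $\succeq_i$ on $S=S_1\times\dots\times S_n$. A game $G'$ with the same players is a \textbf{reduction} of $G$, and $G$ is an \textbf{extension} of $G'$, if $S_i'\subseteq S_i$ for all $i$ and the preferences in $G'$ are restrictions of those in $G$. Every game is a reduction of itself. A reduction $G'\neq G$ is \textbf{strict} if for every $i$ and every $t_i\in S_i\setminus S_i'$ there is $t_i'\in S_i'$ with $(t_i',t_{-i})\succ_i(t_i,t_{-i})$ for all $t_{-i}\in S_{-i}$.

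A strategy $s_i$ is \textbf{dominant} if $(s_i,t_{-i})\succeq_i(t_i,t_{-i})$ for all $t\in S$. It is \textbf{strictly dominant} if the preference is strict whenever $t_i\neq s_i$. A player's only strategy counts as strictly dominant. A profile $s$ is a \textbf{Nash equilibrium} if $s\succeq_i(t_i,s_{-i})$ for all $i$ and all $t_i\in S_i$. A profile of strictly dominant strategies is the only equilibrium of its game.

A \textbf{solution concept} $\varphi$ on a non-empty class of games $\Gamma$ assigns a set $\varphi(G)\subseteq S$ to each $G\in\Gamma$. The Nash equilibrium correspondence is written $\NE$, and $\varphi$ is a \textbf{refinement} if $\varphi(G)\subseteq\NE(G)$ for all $G\in\Gamma$.

Three properties of a class $\Gamma$ will be used. A \textbf{test} of a profile $s$ is a game in $\Gamma$ that contains $s$ and has a profile of strictly dominant strategies different from $s$.
\begin{itemize}
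\item $\Gamma$ is \textbf{testable} if, for every $G\in\Gamma$ and every $s\in S\setminus\NE(G)$, some reduction of $G$ is a test of $s$.
\item $\Gamma$ is \textbf{extendable} if, for every $G\in\Gamma$ and every $s\in\NE(G)$, some extension $\hat G\in\Gamma$ of $G$ has $\NE(\hat G)=\{s\}$.
\item $\Gamma$ is closed under freezing, or \textbf{f-closed}, if for every $G\in\Gamma$, $s\in\NE(G)$ and $J\subseteq I$ it contains the reduction $G^J$ with strategy sets $S_i$ for $i\in J$ and $\{s_i\}$ for $i\notin J$.
\end{itemize}
\citet{crescenzi} calls a class \textbf{d-closed} if it contains every reduction of its members in which some strategy set has one or two elements. Such a class is f-closed. It is also testable: if $(t_j,s_{-j})\succ_j s$, then the reduction with strategy sets $\{s_j,t_j\}$ for $j$ and $\{s_i\}$ for $i\neq j$ is a test of $s$.

For a fixed number $n$ of players, the \textbf{standard domains} are the following.
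\begin{itemize}
\item The \emph{ordinal domains}: the class of all games, the class of games with finite strategy sets, and the subclass of either consisting of the games that have an equilibrium.
\item The class $\GQ$ of \emph{quasi-concave games}. Each $S_i$ is a compact convex subset of the Hilbert space $\ell^2$, and $\succeq_i$ is represented by a continuous function $u_i$ that is quasi-concave in $i$'s own strategy.\footnote{The space $\ell^2$ only serves as a common home for strategy sets of all dimensions. All results and proofs are unchanged if strategy sets are required to be finite-dimensional.}
\item The class $\GC$ of \emph{concave games}, defined in the same way with concavity in place of quasi-concavity.
\item The class $\GM$ of \emph{mixed extensions}. Each $S_i$ is a finite-dimensional simplex in $\ell^2$, and $\succeq_i$ is represented by a function $u_i$ that is \emph{multi-affine}, that is, affine in each player's strategy.
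\end{itemize}
A game in $\GM$ is the mixed extension of the finite game played on the sets $A_i$ of vertices of the $S_i$. We have $\GM\subseteq\GC\subseteq\GQ$, and every game in $\GQ$ has an equilibrium by the fixed point theorem of \citet{glicksberg}.

A sub-simplex of $S_i$ need not be a face, so the pure strategies of a reduction in $\GM$ may be lotteries of the original game. To rule this out, let $\GP\subseteq\GM$ consist of the games whose vertices are standard unit vectors of $\ell^2$, which act as labels for pure strategies. Within $\GP$, passing to a reduction means deleting pure strategies. This class is not counted among the standard domains, and it is treated in Section \ref{sub:pure}.

\section{Axiomatic analysis}\label{sec:ax}
\subsection{Axioms}
All games mentioned in an axiom are understood to belong to the domain $\Gamma$.

\paragraph*{Independence of irrelevant strategies (IIS).} \emph{If $G'$ is a reduction of $G$, then $\varphi(G)\cap S'\subseteq\varphi(G')$.}

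\paragraph*{Strict joint dominance (SJD).} \emph{If $s$ is a profile of strictly dominant strategies in $G$, then $\varphi(G)\subseteq\{s\}$.}

\paragraph*{Non-emptiness (NEM).} \emph{If $G$ has a Nash equilibrium, then $\varphi(G)\neq\emptyset$.}

\medskip
The proviso in NEM matters only on the two standard domains that contain games without equilibria. On all the others, NEM says that $\varphi(G)\neq\emptyset$ for every $G$. Besides IIS, the axioms of \citet{crescenzi} are the next three.

\paragraph*{Invariance to strictly dominated strategies (ISDS).} \emph{If $G'$ is a strict reduction of $G$, then $\varphi(G')=\varphi(G)$.}

\paragraph*{Merging consistency (MC).} \emph{If $G'$ and $G''$ are reductions of $G$ with $S_i'\cup S_i''=S_i$ for all $i$, then $\varphi(G')\cap\varphi(G'')\subseteq\varphi(G)$.}

\paragraph*{Joint dominance (JD).} \emph{Every profile of dominant strategies in $G$ belongs to $\varphi(G)$.}

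\medskip
On any class, $\NE$ satisfies all six axioms. For SJD and NEM this is immediate. The other four are verified in the proof of Theorem 1 of \citet{crescenzi}, by an argument that does not use d-closedness. Every refinement satisfies SJD.

\subsection{Characterization on an arbitrary domain}
For $G\in\Gamma$, let $U(G)$ be the set of profiles $s\in S$ such that $\NE(\hat G)=\{s\}$ for some extension $\hat G\in\Gamma$ of $G$. Then $U(G)\subseteq\NE(G)$, and $\Gamma$ is extendable exactly when equality holds for all $G$. Parts (a) and (c) of the first lemma adapt Lemma 1 of \citet{crescenzi}.

\begin{lemma}\label{lem:basic}
Let $\Gamma$ be a non-empty class of games.
\begin{itemize}
\item[(a)] $\Gamma$ is testable if and only if every solution concept satisfying IIS, SJD and NEM is a refinement. If $\Gamma$ is testable, then IIS and SJD alone imply that $\varphi$ is a refinement.
\item[(b)] A profile belongs to $\varphi(G)$ for every refinement $\varphi$ satisfying IIS and NEM if and only if it belongs to $U(G)$.
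\item[(c)] If $\Gamma$ is f-closed and $\varphi$ satisfies MC and JD, then $\NE(G)\subseteq\varphi(G)$ for all $G\in\Gamma$.
\item[(d)] If $\Gamma$ is f-closed, then ISDS implies SJD.
\end{itemize}
\end{lemma}

\begin{proof}
For part (a), let $\varphi^+(G)$ be the set of $s\in S$ such that no reduction of $G$ is a test of $s$. Any $\varphi$ satisfying IIS and SJD has $\varphi(G)\subseteq\varphi^+(G)$, since IIS would carry a solution $s$ into a test of $s$, where SJD excludes it. The concept $\varphi^+$ satisfies IIS because a reduction of a reduction is a reduction, and it satisfies SJD because $G$ is a reduction of itself. An equilibrium $s$ of $G$ is an equilibrium of every reduction containing it, so no such reduction is a test of $s$. Hence $\NE(G)\subseteq\varphi^+(G)$, and $\varphi^+$ satisfies NEM. Finally, $\Gamma$ is testable if and only if $\varphi^+=\NE$. Both statements follow.

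For part (b), let $\varphi$ be a refinement satisfying IIS and NEM, and let $s\in U(G)$ with extension $\hat G$. Then $\varphi(\hat G)=\{s\}$, so $s\in\varphi(G)$ by IIS. Conversely, let $s\in S\setminus U(G)$ and define
\[
\varphi^-(H)=\begin{cases}\NE(H)\setminus\{s\}&\text{if $H$ is an extension of $G$,}\\ \NE(H)&\text{otherwise.}\end{cases}
\]
This refinement omits $s$ in $G$. It satisfies NEM because $s\notin U(G)$. It satisfies IIS because $\NE$ does and because $H$ is an extension of $G$ whenever one of its reductions is.

For part (c), let $s\in\NE(G)$. If $|J|\leq1$, then $s$ is a profile of dominant strategies in $G^J$, so $s\in\varphi(G^J)$ by JD. By MC, $s\in\varphi(G^J)\cap\varphi(G^{J'})$ implies $s\in\varphi(G^{J\cup J'})$. Induction on $|J|$ gives $s\in\varphi(G^I)=\varphi(G)$.

For part (d), let $s$ be a profile of strictly dominant strategies in $G$. The game $G^\emptyset$, whose only profile is $s$, lies in $\Gamma$ and is either $G$ or a strict reduction of $G$. Thus $\varphi(G)=\varphi(G^\emptyset)\subseteq\{s\}$.
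\end{proof}

\begin{theorem}\label{thm:domain}
Let $\Gamma$ be a non-empty class of games.
\begin{itemize}
\item[(a)] $\NE$ is the only solution concept on $\Gamma$ satisfying IIS, SJD and NEM if and only if $\Gamma$ is testable and extendable.
\item[(b)] If $\Gamma$ is testable and f-closed, then $\NE$ is the only solution concept on $\Gamma$ satisfying IIS, SJD, MC and JD. The same is true with ISDS in place of SJD.
\end{itemize}
\end{theorem}

\begin{proof}
If $\Gamma$ is testable and extendable, parts (a) and (b) of Lemma \ref{lem:basic} give the two inclusions between $\varphi$ and $\NE$. If $\Gamma$ is not testable, Lemma \ref{lem:basic}(a) gives a concept that satisfies the three axioms and is not a refinement. If $\Gamma$ is not extendable, Lemma \ref{lem:basic}(b) gives a refinement other than $\NE$ that satisfies them. Part (b) follows from parts (a), (c) and (d) of the lemma.
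\end{proof}

Since d-closed classes are testable and f-closed, part (b) contains Theorem 1 of \citet{crescenzi}.

\subsection{Characterization on the standard domains}
The next three lemmas show that the standard domains are extendable.

\begin{lemma}\label{lem:ordinal}
Let $n\geq2$ and let $s$ be an equilibrium of a game $G$. One can add one strategy for player 1 and one for player 2 so that $s$ is the only equilibrium of the extension.
\end{lemma}

\begin{proof}
Give player 1 a new strategy $a$ and player 2 a new strategy $b$. Each player ranks $S$ as in $G$ and sorts the new profiles into two indifference classes: the \emph{high} profiles, ranked above all of $S$, and the \emph{low} ones, ranked below all of $S$. A new profile $t$ is high
\begin{itemize}
\item for player 1 if $(t_1,t_2)=(s_1,b)$, or if $t_1=a$, $t_2\neq b$ and $t_{-1}\neq s_{-1}$;
\item for player 2 if $(t_1,t_2)=(a,s_2)$, or if $t_2=b$ and $t_1\notin\{s_1,a\}$;
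\item for a player $i\geq3$ if $t_1=a$ and $t_i=s_i$.
\end{itemize}
In all other cases it is low. The profile $(a,s_{-1})$ is low for player 1 and $(b,s_{-2})$ is low for player 2, so $s$ remains an equilibrium.

Let $t$ be any equilibrium. If $t_1=a$, then $s_i$ is the only best reply of each $i\neq1$. So $t=(a,s_{-1})$, and player 1 gains by moving to $s_1$. Hence $t_1\neq a$. If $t_2=b$, then $s_1$ is the only best reply of player 1. So $t$ is low for player 2, who gains by moving to $s_2$. Hence $t\in S$. Now $t_{-1}=s_{-1}$, since otherwise player 1 gains by playing $a$, and $t_1=s_1$, since otherwise player 2 gains by playing $b$.
\end{proof}

In the convex case new payoffs cannot be chosen freely, and a sum of quasi-concave functions need not be quasi-concave. The construction therefore works with minima.

\begin{lemma}\label{lem:convex}
For $n\geq2$, the classes $\GQ$ and $\GC$ are extendable.
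\end{lemma}

\begin{proof}
Let $s$ be an equilibrium of $G$, and let $R>0$ exceed the diameter of every $S_i$. Put $\hat S_i=S_i\times[0,2R]$, write its elements as $y_i=(t_i,\lambda_i)$, and identify $t_i$ with $(t_i,0)$.\footnote{By Baire's theorem a compact set does not span $\ell^2$. For $e_i$ outside the span of $S_i$, the map $(t_i,\lambda_i)\mapsto t_i+\lambda_ie_i$ is an affine homeomorphism of $\hat S_i$ onto a subset of $\ell^2$ that contains $S_i$.} Let
\[
D_i=\sum_{j\neq i}\|t_j-s_j\|,\qquad P_i=\sum_{j\neq i}\lambda_j .
\]
Both quantities depend only on $y_{-i}$.

\emph{Step 1: rewarding $\lambda_i$.} Define
\[
f_i(y_i,t_{-i})=\max\{u_i(t_i',t_{-i}):t_i'\in S_i,\ \|t_i'-t_i\|\leq\lambda_i\}.
\]
Suppose $t_i'$ is feasible in this problem for $(t_i,\lambda_i)$. Given $(\tilde t_i,\tilde\lambda_i)$, take the point of the segment from $\tilde t_i$ to $t_i'$ at distance $\min\{\tilde\lambda_i,\|t_i'-\tilde t_i\|\}$ from $\tilde t_i$. It is feasible for $(\tilde t_i,\tilde\lambda_i)$ and lies within $\|t_i-\tilde t_i\|+|\lambda_i-\tilde\lambda_i|$ of $t_i'$. As $u_i$ is uniformly continuous, $f_i$ is continuous. A convex combination of feasible points is feasible for the same combination of the $y_i$, so $f_i$ is (quasi-)concave in $y_i$ when $u_i$ is (quasi-)concave in $t_i$. For $\lambda_i\geq R$, $f_i$ equals $M_i=\max_{t_i'\in S_i}u_i(t_i',t_{-i})$.

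Let $\theta(\lambda)=\lambda$ when working in $\GC$, let $\theta(\lambda)=\max\{\lambda-R,0\}$ when working in $\GQ$, and put
\[
F_i(y_i,t_{-i})=f_i(y_i,t_{-i})+D_i\,\theta(\lambda_i).
\]
In the first case $F_i$ is concave in $y_i$. In the second it is quasi-concave in $y_i$: for $c\leq M_i$ the set $\{F_i\geq c\}$ equals $\{f_i\geq c\}$, and for $c>M_i$ it equals $\{y_i:D_i(\lambda_i-R)\geq c-M_i\}$. In both cases $F_i$ is continuous and has the following properties.
\begin{itemize}
\item[(i)] $F_i=u_i$ when $\lambda_i=0$.
\item[(ii)] If $D_i>0$, the maximizers of $F_i(\cdot,t_{-i})$ are exactly the points with $\lambda_i=2R$.
\item[(iii)] For every $\lambda$, the point $(s_i,\lambda)$ maximizes $F_i(\cdot,s_{-i})$, with value $u_i(s)$.
\end{itemize}
Property (iii) holds because $s$ is an equilibrium of $G$.

\emph{Step 2: the payoffs.} Put $\mu_i=0$ if $D_i+P_i=0$, and otherwise
\[
\mu_i=\frac{D_i}{D_i+P_i}\,2R+\frac{P_i}{D_i+P_i}\,\frac{P_i}{n}\ \in\ (0,2R].
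\]
Let $z_i=(s_i,\mu_i)$, which depends only on $y_{-i}$, and define
\[
\hat u_i(y)=\min\Big\{F_i(y_i,t_{-i}),\ F_i(z_i,t_{-i})-P_i\big(\|t_i-s_i\|+|\lambda_i-\mu_i|\big)\Big\}.
\]
The second entry is concave in $y_i$, so $\hat u_i$ is (quasi-)concave in $y_i$ as required. Continuity is clear where $D_i+P_i>0$. As $D_i+P_i\to0$, the second entry tends to $u_i(s)$, by (iii) and the uniform continuity of $F_i$. This is its value at $D_i+P_i=0$, so $\hat u_i$ is continuous.

If $P_i=0$, then $z_i$ maximizes $F_i(\cdot,t_{-i})$ by (ii) or (iii), and so $\hat u_i=F_i$. Hence, by (i), the new game $\hat G$ extends $G$, and by (iii), $s$ is an equilibrium of $\hat G$. If $P_i>0$, then $\hat u_i(z_i,y_{-i})=F_i(z_i,t_{-i})$ while every other $y_i$ yields less, so $z_i$ is the only best reply.

\emph{Step 3: uniqueness.} Let $y$ be an equilibrium of $\hat G$ and suppose $\lambda_k>0$ for some $k$. Every $i\neq k$ has $P_i>0$, so $\lambda_i=\mu_i>0$. As $n\geq2$, also $P_k>0$. Thus $y_i=z_i$ for all $i$. This gives $t=s$, so $D_i=0$ and $\lambda_i=P_i/n$ for all $i$. Summing yields $\sum_i\lambda_i=\frac{n-1}{n}\sum_i\lambda_i$, a contradiction. Hence all $\lambda_i$ are zero and $\hat u_i(\cdot,y_{-i})=F_i(\cdot,t_{-i})$. If $t_k\neq s_k$ for some $k$, then any $i\neq k$ has $D_i>0$, and (ii) gives $\lambda_i=2R$, again a contradiction. So $y=s$.
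\end{proof}

For mixed extensions I prove a quantitative statement, which is needed in Section \ref{sub:pure}. Player indices are read modulo $n$. In a game with payoffs $\hat u_i$, the \textbf{total regret} at a profile $y$ is
\[
r(y)=\sum_{i\in I}\Big(\max_{y_i'}\hat u_i(y_i',y_{-i})-\hat u_i(y)\Big).
\]

\begin{lemma}\label{lem:bets}
Let $n\geq2$, $G\in\GM$ and $s\in\NE(G)$. There are simplices $\hat S_i$ with $|A_i|+|A_{i+1}|+2$ vertices, multi-affine payoffs $\hat u_i$ on their product, and injective affine maps $\iota_i:S_i\to\hat S_i$ such that:
\begin{itemize}
\item[(a)] $\hat u_i(\iota(t))=u_i(t)$ for all $i$ and all $t\in S$, and $\iota(s)$ is an equilibrium of the game $\hat G$ so defined;
\item[(b)] for every profile $y$ of $\hat G$ and every $i$, there are $y_i'\in\hat S_i$ and $\delta_i\in[0,1]$ with $\delta_i\leq r(y)$ and $y_i=(1-\delta_i)\,\iota_i(s_i)+\delta_i\,y_i'$.
\end{itemize}
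In particular, $\iota(s)$ is the only equilibrium of $\hat G$, and $\GM$ is extendable.
\end{lemma}

\begin{proof}
Identify $S_i$ with the probability simplex in $\mathbb R^{A_i}$, and extend $u_i$ multilinearly to $\prod_j\mathbb R^{A_j}$. All norms are Euclidean. The loss $\ell_i(t_i)=-u_i(t_i-s_i,s_{-i})$ is non-negative on $S_i$. Choose $L\geq1$ with $\ell_i\leq L/2$ on $S_i$ for all $i$.

\emph{Step 1: the strategies.} Let $W_i=\mathbb R^{A_i}\times\mathbb R^{A_{i+1}}$, and let $T_i\subseteq W_i$ be a simplex containing the ball of radius $3$ around the origin. Let $\hat S_i\subseteq W_i\times\mathbb R$ be the simplex with base $T_i\times\{0\}$ and apex $(0,L)$. Write its elements as $y_i=(w_i,l_i)$ with $w_i=(v_i,b_i)$, and note that $w_i\in T_i$ and $l_i\geq0$. One may think of $v_i$ as a displacement from $s_i$, and of $b_i$ as a bet on the displacement of player $i+1$. Put
\[
\iota_i(t_i)=\big((t_i-s_i,0),\ \ell_i(t_i)\big).
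\]
This point lies in $\hat S_i$. Indeed, it puts weight $\alpha=\ell_i(t_i)/L\leq1/2$ on the apex and weight $1-\alpha$ on a point of $W_i\times\{0\}$ of norm at most $2\sqrt2<3$. Also $\iota_i(s_i)=0$.

\emph{Step 2: the payoffs.} Let $g_i=(-b_{i-1},v_{i+1})\in W_i$, which depends only on $y_{-i}$. Then
\begin{equation}\label{eq:zerosum}
\sum_i\langle w_i,g_i\rangle=\sum_i\big(\langle b_i,v_{i+1}\rangle-\langle b_{i-1},v_i\rangle\big)=0,
\qquad
\sum_i\|g_i\|\geq\Big(\sum_i\|g_i\|^2\Big)^{1/2}=\|w\|.
\end{equation}
For a constant $K>0$ to be chosen below, define the multi-affine function
\[
\hat u_i(y)=u_i(s+v)-u_i(v_i,s_{-i})-l_i+K\langle w_i,g_i\rangle .
\]
At $y=\iota(t)$ the second and third terms cancel and the fourth is zero, so $\hat u_i(\iota(t))=u_i(t)$. When $y_{-i}=0$ we have $\hat u_i(y)=u_i(s)-l_i$, so $0=\iota(s)$ is an equilibrium. This proves (a).

\emph{Step 3: the regret.} By multilinearity,
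\[
\hat u_i(y)=u_i(s_i,s_{-i}+v_{-i})+h_i(v_i,v_{-i})-l_i+K\langle w_i,g_i\rangle,
\]
where $h_i(v_i,v_{-i})=u_i(v_i,s_{-i}+v_{-i})-u_i(v_i,s_{-i})$. The polynomial $h_i$ vanishes when $v_{-i}=0$. Hence there is $C\geq0$, independent of $K$, such that $|h_i(v_i',v_{-i})|\leq C\|w\|$ for all $i$ and all $w,w'\in\prod_jT_j$. Take $K=2nC+n$.

Let player $i$ deviate from $y$ to $(g_i/\|g_i\|,0)$, or to $0$ if $g_i=0$. She gains at least
\[
K\|g_i\|-K\langle w_i,g_i\rangle+l_i-2C\|w\|.
\]
Summing over $i$ and using \eqref{eq:zerosum},
\[
r(y)\ \geq\ (K-2nC)\|w\|+\sum_il_i\ \geq\ \sum_i\big(\|w_i\|+l_i\big).
\]
Put $d_i=\|w_i\|+l_i/L\leq r(y)$. If $d_i=0$ or $d_i\geq1$, take $\delta_i=\min\{d_i,1\}$ and $y_i'=y_i$. Otherwise take $\delta_i=d_i$ and $y_i'=y_i/d_i$. This point lies in $\hat S_i$, being a convex combination of the apex and a unit vector of $W_i\times\{0\}$. This proves (b).

At an equilibrium $r(y)=0$, so (b) gives $y=\iota(s)$. Finally, $\iota_i^{-1}$ extends to an injective affine map from $W_i\times\mathbb R$ into $\ell^2$. Relabelling strategies by these maps turns $\hat G$ into an extension of $G$ in $\GM$.
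\end{proof}

The main result now follows.

\begin{theorem}\label{thm:main}
Let $n\geq2$, let $\Gamma$ be a standard domain of $n$-player games, and let $\varphi$ be a solution concept on $\Gamma$. The following are equivalent:
\begin{itemize}
\item[(i)] $\varphi=\NE$;
\item[(ii)] $\varphi$ satisfies IIS, SJD and NEM;
\item[(iii)] $\varphi$ satisfies IIS, SJD, MC and JD.
\end{itemize}
In both (ii) and (iii), SJD may be replaced by ISDS.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:domain} and Lemma \ref{lem:basic}(d), it suffices to show that $\Gamma$ is extendable, f-closed and testable. It is extendable by Lemmas \ref{lem:ordinal}, \ref{lem:convex} and \ref{lem:bets}. It is f-closed because a point is a simplex and $s$ is an equilibrium of each $G^J$.

For testability, suppose $(t_j,s_{-j})\succ_js$. On an ordinal domain, use the two-profile test from Section \ref{sec:prelim}, which is finite and has an equilibrium. On $\GQ$, $\GC$ or $\GM$, consider the maximizers of $u_j(\cdot,s_{-j})$ on the segment $[s_j,t_j]$, and let $t_j^*$ be the one closest to $s_j$. Then $t_j^*\neq s_j$, and $t_j^*$ is the only maximizer on $[s_j,t_j^*]$. The reduction with strategy sets $[s_j,t_j^*]$ for $j$ and $\{s_i\}$ for $i\neq j$ lies in $\Gamma$ and is a test of $s$.
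\end{proof}

\subsection{Adding and deleting pure strategies}\label{sub:pure}
The maps $\iota_i$ of Lemma \ref{lem:bets} send pure strategies to lotteries. If the pure strategies of $G$ are simply added to $\hat G$ as copies of those lotteries, uniqueness is lost, since each player can then realize $\iota_i(s_i)$ in many ways. With three or more players, a small cyclic change in payoffs eliminates every way but one.

\begin{theorem}\label{thm:unique}
Let $s$ be a Nash equilibrium, in pure or mixed strategies, of a finite game with $n\geq3$ players and sets of pure strategies $A_i$. One can give each player $i$ a set of $|A_i|+|A_{i+1}|+2$ new pure strategies, leaving the payoffs at the original profiles unchanged, so that $s$ is the only Nash equilibrium in mixed strategies of the resulting game.
\end{theorem}

\begin{proof}
Let $G$ be the mixed extension, and take $\hat G$ and $\iota$ from Lemma \ref{lem:bets}. Let $B_i$ be the set of vertices of $\hat S_i$, and give player $i$ the disjoint union of $A_i$ and $B_i$ as her set of pure strategies. Let $\pi_i$ be the affine map from her mixed strategies onto $\hat S_i$ that agrees with $\iota_i$ on $A_i$ and with the identity on $B_i$. For a mixed profile $\sigma$, let $p_i$ be the probability that $\sigma_i$ assigns to $B_i$, and put
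\begin{equation}\label{eq:cyclic}
\gamma_i=p_{i+1}-2\sum_{j\notin\{i,i+1\}}p_j,\qquad
\tilde u_i(\sigma)=\hat u_i(\pi(\sigma))+\eta\,p_i\gamma_i,\qquad \eta=\frac1{4n^3}.
\end{equation}
Since $\gamma_i$ does not involve $\sigma_i$, the functions $\tilde u_i$ are multi-affine, so they are the expected payoffs of a finite game. They agree with $u_i$ when all $p_j$ are zero. Against $s_{-i}$ we have $\gamma_i=0$, so $s$ is an equilibrium by Lemma \ref{lem:bets}(a).

Let $\sigma$ be any equilibrium, $y=\pi(\sigma)$ and $m=\max_ip_i$. Player $i$ can reach every point of $\hat S_i$, and doing so changes the second term of $\tilde u_i$ by at most $\eta|\gamma_i|\leq2n\eta m$. Hence the total regret at $y$ in $\hat G$ satisfies
\begin{equation}\label{eq:regret}
r(y)\leq2n^2\eta m=\frac m{2n}.
\end{equation}
If $m=0$, then $y=\iota(s)$ and $\sigma$ uses only old strategies. As each $\iota_i$ is injective, $\sigma=s$. It remains to rule out $m>0$.

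Among the mixed strategies that $\pi_i$ sends to $y_i$, the strategy $\sigma_i$ must maximize $p_i\gamma_i$. One such strategy is supported on $B_i$. Another, by Lemma \ref{lem:bets}(b), plays $s_i$ with probability $1-\delta_i$ and plays the lottery on $B_i$ with mean $y_i'$ with probability $\delta_i\leq r(y)$. Together with \eqref{eq:regret}, this gives
\begin{equation}\label{eq:signs}
\gamma_i>0\ \Longrightarrow\ p_i=1,\qquad\qquad\gamma_i<0\ \Longrightarrow\ p_i\leq\frac m{2n}.
\end{equation}

Suppose $m>0$ and choose $k$ with $p_k=m$. For every $i\notin\{k-1,k\}$, the term $p_k$ enters $\gamma_i$ with coefficient $-2$. So $\gamma_i\leq m-2m<0$, and $p_i\leq m/(2n)$ by \eqref{eq:signs}. It follows that
\[
\gamma_{k-1}=m-2\sum_{i\notin\{k-1,k\}}p_i\ \geq\ m-\frac{n-2}{n}\,m\ >\ 0,
\]
so $p_{k-1}=1$. Because $n\geq3$, we have $k-1\notin\{k,k+1\}$, and therefore $\gamma_k\leq p_{k+1}-2p_{k-1}<0$. Now \eqref{eq:signs} gives $m=p_k\leq m/(2n)$, a contradiction.
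\end{proof}

A two-player game can be viewed as a three-player game in which the third player has a single strategy. So Theorem \ref{thm:unique} also makes any equilibrium of a bimatrix game unique, at the cost of one new player.

On $\GP$ the dominance axioms are too weak to exclude all non-equilibria (Example \ref{ex:notestable}). One can either restrict attention to refinements or add the following version of the invariance requirement of \citet{km}.

\paragraph*{Invariance to redundant strategies (IRS).} \emph{Let $G$ be a reduction of $H$. Suppose that, for each $i$, an affine map $\rho_i$ from $i$'s strategy set in $H$ to $S_i$ is the identity on $S_i$, and that all players are indifferent between $\sigma$ and $\rho(\sigma)$ for every profile $\sigma$ of $H$. Then $\varphi(H)=\rho^{-1}(\varphi(G))$.}

\medskip
Part (b) of the next theorem is included to show that part (a) is sharp. It rests on two published results. First, every bimatrix game has a \emph{quasi-strict} equilibrium, that is, one at which every unused pure strategy is an inferior reply \citep{norde}. Second, an equilibrium of a finite game is isolated and has index $+1$ if and only if it can be made unique by adding finitely many pure strategies that are inferior replies to it \citep{glp}.

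\begin{theorem}\label{thm:pure}
Consider solution concepts on the class $\GP$ of $n$-player games.
\begin{itemize}
\item[(a)] If $n\geq3$, then $\NE$ is the only refinement satisfying IIS and NEM.
\item[(b)] If $n=2$, then the equilibria selected by every refinement satisfying IIS and NEM are exactly the isolated equilibria of index $+1$. In particular, $\NE$ is not the only such refinement.
\item[(c)] If $n\geq2$, then $\NE$ is the only solution concept satisfying IIS, SJD, NEM and IRS.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem \ref{thm:unique} and Lemma \ref{lem:basic}(b).

For part (b), we identify $U(G)$ and apply Lemma \ref{lem:basic}(b). As \citet{glp} observe, an equilibrium that is unique in a two-player extension is quasi-strict there, so all added strategies are inferior replies to it. By their theorem, $U(G)$ is therefore the set of isolated equilibria of index $+1$. The mixed equilibrium of a $2\times2$ coordination game has index $-1$ and lies outside $U(G)$.

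For part (c), $\NE$ satisfies IRS because each $\rho_i$ is onto and $\rho$ preserves payoffs. Conversely, let $\varphi$ satisfy the four axioms and let $s\in\varphi(G)$. Give each player $i$ a new pure strategy $c_i$ that duplicates $s_i$. By IRS, $c$ solves the enlarged game. If $s$ were not an equilibrium, some player $j$ would have a pure strategy $a_j$ that does better than $s_j$ against $s_{-j}$. The reduction with pure strategies $\{c_j,a_j\}$ for $j$ and $\{c_i\}$ for $i\neq j$ would then be a test of $c$, contrary to IIS and SJD. So $\varphi$ is a refinement.

Now let $s\in\NE(G)$, and let $H\in\GP$ be the game defined by \eqref{eq:cyclic} with $\eta=0$, which makes sense for all $n\geq2$. Its reduction to the sets $B_i$ is a copy of $\hat G$, and NEM gives $\varphi(\hat G)=\{\iota(s)\}$. Since $\pi(s)=\iota(s)$, IRS with $\rho=\pi$ gives $s\in\varphi(H)$. As $G$ is a reduction of $H$, IIS gives $s\in\varphi(G)$.
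\end{proof}

\section{Discussion}\label{sec:disc}
\subsection{Logical independence}
None of the three axioms in Theorem \ref{thm:main}(ii) can be dropped.

\begin{example}
Take any standard domain with $n\geq2$. Selecting nothing satisfies IIS and SJD and violates NEM. Selecting every profile satisfies IIS and NEM and violates SJD. Lastly, fix a game with several equilibria, remove one of them from its solution, and follow $\NE$ in all other games. This concept satisfies SJD and NEM, so by Theorem \ref{thm:main} it violates IIS. \qed
\end{example}

\subsection{One-player games}
The hypothesis $n\geq2$ in Theorem \ref{thm:main} is needed for (ii), because a single player cannot be made to break a tie by adding strategies.

\begin{example}
Take a standard domain with $n=1$, and fix two distinct strategies $a$ and $b$ that are both optimal in some game of the domain. Let $\varphi(G)=\NE(G)\setminus\{b\}$ if $a\in\NE(G)$, and $\varphi(G)=\NE(G)$ otherwise. This is a refinement other than $\NE$, and it satisfies NEM. It also satisfies IIS: if $b\in\varphi(G)$, then $a$ is either unavailable or strictly worse than $b$, and the same holds in every reduction containing $b$. \qed
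\end{example}

\subsection{Domain}
Each of the two conditions in Theorem \ref{thm:domain}(a) can fail on a natural class. The first example below is testable but not extendable, so part (b) of that theorem covers domains that part (a) does not. The condition in part (b) is only claimed to be sufficient.

\begin{example}
The class of finite games in which all players have the same preferences is d-closed. Selecting the commonly most preferred profiles satisfies IIS, SJD and NEM, yet it discards Pareto-dominated equilibria. \qed
\end{example}

The next example shows that $\GP$ is not testable, although it is extendable for $n\geq3$. It also shows that IRS cannot be dropped from Theorem \ref{thm:pure}(c), even if all of Crescenzi's axioms are imposed.

\begin{example}\label{ex:notestable}
On $\GP$ with $n\geq2$, let $s\in\psi(G)$ if no player $i$ has a strategy $t_i\in S_i$ that does strictly better than $s_i$ against every pure profile in the support of $s_{-i}$. Every equilibrium qualifies, so NEM and JD hold. IIS and SJD are immediate. ISDS holds because a strictly dominated $s_i$ is never selected, and because a deleted $t_i$ can be replaced by a retained strategy that dominates it. MC holds because two faces cover the simplex $S_i$ only if one of them is $S_i$, and the condition on player $i$ involves only $S_i$ and $s$. In Matching Pennies, with $n-2$ further players who have one strategy each, $\psi$ selects every completely mixed profile. \qed
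\end{example}

The proofs of Lemma \ref{lem:basic}(a,b) and Lemma \ref{lem:ordinal} never use the finiteness of $I$. So IIS, SJD and NEM characterize $\NE$ on the class of all games with a given infinite set of players. Crescenzi's four axioms do not.

\begin{example}
Let $I$ be infinite. For $s\in\NE(G)$, let $\mathit{BR}_i$ be the set of $i$'s best replies to $s_{-i}$. Put $s\in\psi(G)$ if there are finitely many reductions $G^1,\dots,G^q$ of $G$, each having $s$ as a profile of dominant strategies, with $S_i^1\cup\dots\cup S_i^q=\mathit{BR}_i$ for all $i$. JD holds with $q=1$, IIS by restricting the list of reductions, and MC by joining two lists. ISDS holds because a strict reduction changes neither the equilibria nor the best replies to them.

Now let each player choose $0$ or $1$. She earns $1$ if she and at least one other player choose $1$, and earns $0$ otherwise. The all-zero profile is an equilibrium with $\mathit{BR}_i=\{0,1\}$ for all $i$. In any finite list as above, two players would have both strategies in the same reduction, and $0$ would not be dominant there. So $\psi\neq\NE$. \qed
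\end{example}

\subsection{Other axioms from the existing literature}
\citet{pelegtijs} show that IIS, together with an axiom that allows players with a single strategy to be removed from a game, implies their consistency principle. On domains with unboundedly many players, one can thus pass from IIS to the characterization of \citet{nprv}. That route needs an axiom connecting different sets of players, and it says nothing about a solution concept defined only for, say, two-player games. Theorem \ref{thm:main} needs no such axiom and applies to each $n\geq2$ separately.

MC and the converse of IIS used by \citet{forgo} both lift solutions from smaller games to larger ones. Some such axiom is needed on narrow domains, such as the reductions of one given game, because these need not be extendable. On the standard domains with at least two players, Theorem \ref{thm:main} shows that every expansion property of the Nash correspondence already follows from IIS, SJD and NEM.

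\end{document}
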